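\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.25in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\newtheorem*{thmc}{Theorem C}
\newtheorem*{cord}{Corollary D}
\newtheorem*{queE}{Question E}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\M}{\mathfrak{M}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\II}{\mathrm{II}}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title{Whitney theorems for Laplacian eigenmaps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M$ be a closed connected manifold of dimension $n\geq 2$. We prove that for a generic Riemannian metric on $M$, any $2n$ members of the basis of non-constant Laplace eigenfunctions define an immersion of $M$, and any $2n+1$ define an embedding. The same holds for a generic metric in any conformal class, and for a generic submanifold of Euclidean space of any positive codimension. Both numbers are sharp in every conformal class on every $M$, already for the lowest eigenfunctions. The proofs combine transversality theory with a non-cancellation result for the singularities of Green's functions at different energies.
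\end{abstract}

\maketitle

\section{Introduction}
The eigenfunctions of the Laplacian provide a closed Riemannian manifold with canonical maps to Euclidean spaces. B\'erard, Besson, and Gallot \cite{BBG} used the whole sequence to embed the manifold in $\ell^2$, and finite truncations underlie the eigenmap and diffusion map algorithms of data analysis \cite{BN,CL}. A long enough truncation is always an embedding (see \cite{Ab,Ba}), and a basic problem is to say how long it has to be. Bates \cite{Ba} asked which topological and geometric data control this number. He bounded it in terms of the dimension, the volume, and lower bounds for the Ricci curvature and the injectivity radius, and Portegies \cite{Po} obtained almost isometric embeddings under hypotheses of the same kind. Bounds involving only the dimension are known for local charts, by Jones, Maggioni, and Schul \cite{JMS}, and for embeddings of open manifolds by harmonic functions, by Greene and Wu \cite{GW}.

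No such bound holds for the eigenfunctions of all closed manifolds. On a thin enough sphere of revolution, any given number of the lowest eigenfunctions are constant along the parallels. We show here that this behaviour is exceptional, and we find the optimal bound for generic metrics.

We fix a closed connected smooth manifold $M$ of dimension $n\geq 2$. The symbol $\M$ stands for any one of the following spaces, with its $C^\infty$ topology:
\begin{enumerate}
\item[(i)] the space of all Riemannian metrics on $M$,
\item[(ii)] a conformal class of metrics on $M$,
\item[(iii)] the space of immersions $f:M\to\R^D$, for some $D\geq n+1$.
\end{enumerate}
Each point of $\M$ determines a metric, which in case (iii) is the induced one. We list the eigenvalues of its Laplacian as $0=\lambda_0<\lambda_1\leq\lambda_2\leq\cdots$, and we let $u_0,u_1,\dots$ be a corresponding real orthonormal basis of eigenfunctions. A property is generic if it holds on a residual subset of $\M$.

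\begin{defn}
Let $I$ be a set of $N$ positive integers. The eigenmap of $I$ is
$$\Phi_I=(u_k)_{k\in I}:M\to\R^N.$$
We write $\Phi_N$ when $I=\{1,\dots,N\}$. The embedding dimension of a metric is the least $N$ such that $\Phi_N$ is an embedding for every choice of the basis.
\end{defn}
This is the maximal embedding dimension of \cite{Ba}. Let $\M_I\subset\M$ be the open set on which $\lambda_k$ is simple for all $k\in I$. There, $\Phi_I$ is well defined up to the signs of its components.

\begin{thma}
For a generic point of $\M$, all eigenvalues are simple, $\Phi_I$ is an immersion whenever $|I|\geq 2n$, and $\Phi_I$ is an embedding whenever $|I|\geq 2n+1$. In particular, the embedding dimension is at most $2n+1$ on an open and dense subset of $\M$.
\end{thma}
For example, a generic closed surface in $\R^3$, of any genus, is embedded in $\R^5$ by its first five non-constant eigenfunctions.

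\begin{remark}
Whitney's projection argument, applied to a long truncation, yields an embedding by $2n+1$ linear combinations of eigenfunctions. It does not reduce the number of eigenfunctions involved. On the other hand, Theorem A is qualitative: unlike \cite{JMS,Po}, it gives no control on the distortion.
\end{remark}

We deduce Theorem A from a general position theorem. Denote by $M^{(r)}\subset M^r$ the set of $r$-tuples of distinct points.

\begin{thmb}
Fix a set $I$ of $N$ positive integers, an integer $r\geq 1$, and a smooth submanifold $W\subset(\R^N)^r$. For a generic point of $\M$,
\begin{enumerate}
\item the map $(p_1,\dots,p_r)\mapsto(\Phi_I(p_1),\dots,\Phi_I(p_r))$ on $M^{(r)}$ is transverse to $W$, and
\item zero is a regular value of $d\Phi_I:TM\setminus 0\to\R^N$.
\end{enumerate}
\end{thmb}

Every $n$-manifold embeds in $\R^{2n}$ and immerses in $\R^{2n-1}$ \cite{Wh}. Our next result says that generic eigenmaps do not reach these dimensions on any manifold.

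\begin{thmc}
Every conformal class on $M$ meets an open set of metrics for which $\Phi_{2n}$ is not injective, and an open set of metrics for which $\Phi_{2n-1}$ is not an immersion. Consequently, the embedding dimension equals $2n+1$ on a non-empty open subset of every conformal class.
\end{thmc}

Theorem B also has the following consequence.

\begin{cord}
For a generic point of $\M$, the following hold.
\begin{enumerate}
\item The nodal sets of $u_1,u_2,\dots$ are smooth hypersurfaces in general position. In particular, no point lies on more than $n$ of them.
\item If $p\neq q$, then $u_k(p)^2=u_k(q)^2$ for at most $2n$ indices $k\geq 1$.
\end{enumerate}
\end{cord}
Wyman and Xi \cite{WX} proved that for a generic metric a point $p$ can be recovered from the whole sequence $u_k(p)^2$. By (2), any $2n+1$ terms with $k\geq1$ are enough.

The use of transversality for eigenfunctions goes back to Uhlenbeck \cite{Uh}, who showed that generically the eigenvalues are simple and each non-constant eigenfunction is Morse, with zero as a regular value. Agrachev, Da Ponte, Lerario, and Testa \cite{ADLT} have recently transferred general residual properties of a function to each eigenfunction of a generic metric, and they also treat metrics induced by embeddings. Further generic properties are proved in \cite{FHL}. To our knowledge, no generic bound on the embedding dimension in terms of $n$ was known.

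Our arguments perturb the metric in the interior of the manifold, and so they leave the following open.

\begin{queE}
Does Theorem A hold for the Neumann eigenfunctions of a generic bounded domain in $\R^n$?
\end{queE}

\subsection{Outline of paper and proofs}
Section 2 contains the variation formulas and the generic simplicity of the spectrum. In Section 4, we reduce Theorems A and B to a lemma asserting that the values of $\Phi_I$ at finitely many points, or its derivative along one tangent vector, can be moved in every direction. That lemma is proved in Section 5, on the basis of a computation in Section 3. We describe the argument now.

If some direction is missed, a linear combination of values of the $u_k$ is stationary under all variations. We represent this combination by reproducing kernels $X_k$ and look for a contradiction at their singularities. Sagman \cite{Sa} uses this technique, with kernels for the Jacobi operator, to prove Whitney-type theorems for harmonic maps of surfaces. In our setting there are $N$ different operators $\Delta-\lambda_k$, and a conformal variation has only one free function. We therefore get a single identity, which says that
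$$\sum_{k\in I}\Big((n-2)\langle du_k,dX_k\rangle-n\lambda_ku_kX_k\Big)$$
is smooth. The kernels have proportional leading singularities, and the terms can cancel to high order. To handle this, we expand in powers of the $\lambda_k$ and express the singular part through one function $w=\sum a_ku_k$ and its iterated Laplacians. On the Fourier side, the contributions of the first non-constant Taylor term of $w$ form a geometric series. We sum it and find a pole along the complex null cone that cannot cancel.

For submanifolds of $\R^D$, conformal variations may not be available. We learn only that a certain tensor, whose trace is essentially the expression above, is orthogonal to the second fundamental form. We differentiate this relation once more, as Henry does for perturbations of domains \cite{He}. A small bump changes the second fundamental form much more than it changes the tensor, and it follows that the relation fails generically.

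In Section 6 we prove Theorem C. On a thin sphere of revolution the image of $\Phi_N$ is a curve. We perturb the metric so that a magnified neighbourhood of the curve contains a transverse double point or a cross-cap, and then we transplant the example to $M$. The appendix records the form of the parametric transversality theorem that we need.

\section{Spaces of eigenmaps}

\subsection{Conventions}
The Laplacian $\Delta$ is non-negative. Integrals are taken against the Riemannian measure, which also identifies functions with distributions. We write $A\lesssim B$ if $A\leq CB$ for a constant $C$ independent of the quantities being varied.

In all three cases, $\M$ is an open subset of a separable Fr\'echet space $E$; in case (ii) the coordinate is the logarithm of the conformal factor. A variation is an element of $E$. A dot denotes the derivative along a variation, and $h=\dot g$ is the resulting variation of the metric.

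If $\lambda$ is an eigenvalue and $\Pi$ is the orthogonal projection onto its eigenspace, the reduced resolvent is
$$R=(\Delta-\lambda+\Pi)^{-1}-\Pi.$$
It acts on distributions, it is bounded from $L^\infty$ to $C^1$, and its kernel is smooth off the diagonal. We use the following standard consequence of perturbation theory \cite{Ka} and elliptic regularity. As long as the multiplicity of $\lambda_k$ stays constant, $\lambda_k$, the kernel of $\Pi$, and the kernel of $R$ off the diagonal depend continuously on the metric in the $C^\infty$ topologies, and smoothly in smooth finite-dimensional families. In particular, $\M_I$ is covered by countably many open sets $\U$ on which the $u_k$, $k\in I$, can be chosen with the same regularity.

\subsection{The variation of an eigenfunction}
For an eigenfunction $u$ with eigenvalue $\lambda$ and a distribution $\psi$, set
$$T(u,\psi)=\frac12(du\otimes d\psi+d\psi\otimes du)-\frac12\big(\langle du,d\psi\rangle-\lambda u\psi\big)g.$$
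Then
\begin{equation}\label{trace}
-2\tr T(u,\psi)=(n-2)\langle du,d\psi\rangle-n\lambda u\psi.
\end{equation}
Suppose that $u$ belongs to a smooth family of normalized eigenfunctions. Differentiating the identities $\int(\langle du,d\psi\rangle-\lambda u\psi)=0$ and $\int u^2=1$ gives
\begin{equation}\label{var}
\int\psi(\Delta-\lambda)\dot u=\int\langle h,T(u,\psi)\rangle+\dot\lambda\int u\psi,\qquad \int u\dot u=-\frac14\int u^2\tr h.
\end{equation}
By density, the first formula holds for all distributions $\psi$. Taking $\psi=u$ bounds $\dot\lambda$ by $\|h\|_{C^0}$. Moreover, $\dot u=-R\dot\Delta u+\Pi\dot u$, and the coefficients of the operator $\dot\Delta$ are controlled by $\|h\|_{C^1}$. For a simple eigenvalue we conclude that
\begin{equation}\label{est}
|\dot\lambda|+\|\dot u\|_{C^1}\lesssim\|h\|_{C^1}.
\end{equation}
For an eigenvalue of constant multiplicity, we transport an orthonormal set of eigenfunctions by projecting it to the new eigenspace and applying the Gram--Schmidt process. Since $\Pi\dot\Pi\Pi=0$, only the change of measure contributes to $\Pi\dot u$, and \eqref{est} holds in this case too.

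\subsection{Variations of immersions}
In case (iii), let $\II=\nabla df$ be the second fundamental form, viewed as an $\R^D$-valued tensor. A normal variation $V$ induces
\begin{equation}\label{normal}
h=-2\,V\cdot\II.
\end{equation}
For a symmetric $2$-tensor $S$, the contraction $\langle S,\II\rangle$ is a normal vector field.

\begin{lem}\label{bump}
Let $x\in M$, let $A$ be a symmetric $2$-tensor at $x$, and let $\nu$ be a unit normal at $x$. There are normal variations $V_\epsilon$, supported in the $\epsilon$-ball about $x$, such that $h_\epsilon(x)=0$, $\|h_\epsilon\|_{C^1}\lesssim\epsilon$, and $\dot\II(x)=A\nu$.
\end{lem}
\begin{proof}
Use normal coordinates $y$ centered at $x$, and extend $\nu$ to a local normal field. Choose a smooth $\varphi$, supported in the unit ball, with $\varphi(y)=\frac12A(y,y)$ near $0$. Put $V_\epsilon=\epsilon^2\varphi(y/\epsilon)\nu$. By \eqref{normal}, $h_\epsilon$ satisfies the bound and has zero $1$-jet at $x$. Thus $df$ and the Christoffel symbols are stationary at $x$, and $\dot\II(x)$ is the Hessian of $V_\epsilon$.
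\end{proof}

\subsection{Simple eigenvalues}
In cases (i) and (ii), the next lemma is due to Uhlenbeck \cite{Uh} and Bleecker--Wilson \cite{BW}. We give one argument for all three cases.

\begin{lem}\label{simple}
$\M_I$ is open and dense in $\M$.
\end{lem}
\begin{proof}
Openness follows from continuity of the eigenvalues, so we may take $I=\{k\}$. Suppose that $\lambda=\lambda_k$ is multiple throughout a non-empty open set. Its multiplicity is upper semicontinuous, and hence constant on a smaller open set. At each point of the latter, \eqref{var} shows that
$$\int\langle h,T(u,u')\rangle=0$$
for every variation and every orthonormal pair $u,u'$ in the eigenspace.

We claim that $\tr T(u,u')=0$. In cases (i) and (ii), take $h=2\varphi g$ with $\varphi$ arbitrary. In case (iii), \eqref{normal} gives $\langle T(u,u'),\II\rangle=0$, and this holds for all nearby immersions as well. Differentiate this identity at a point $x$ along the variations of Lemma \ref{bump}, with $A=T(u,u')(x)$. By \eqref{est} we obtain $|A|^2=O(\epsilon)$. So $A=0$, which proves the claim.

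Applying the claim to $(u\pm u')/\sqrt2$ and using \eqref{trace}, we find
$$(n-2)|du|^2-n\lambda u^2=(n-2)|du'|^2-n\lambda u'^2$$
for every orthonormal pair. Let $x$ be a maximum point of $u^2+u'^2$, and rotate the pair so that $u'(x)=0$. Then $u(x)\neq0$ and $du(x)=0$. At $x$, the left side is negative and the right side is non-negative, a contradiction.
\end{proof}

\section{Reproducing kernels and their singularities}

\subsection{The kernels}\label{kernels}
Fix a point of $\M_I$, with $|I|=N$. A marking $y$ is one of the following.
\begin{itemize}
\item A tuple $(p_1,\dots,p_r)\in M^{(r)}$. We set $\delta_j(\psi)=\psi(p_j)$ and $s=0$.
\item A non-zero vector $v\in T_{p_1}M$. We set $r=1$, $\delta_1(\psi)=d\psi(v)$, and $s=1$.
\end{itemize}
In both cases $\delta_j$ is a distribution of order $s$ supported at $p_j$. Write $M_y=M\setminus\{p_1,\dots,p_r\}$. Given $a=(a_{kj})\in\R^{Nr}$, define
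$$\ell_k=\sum_{j=1}^ra_{kj}\delta_j,\qquad X_k=R_k\ell_k\qquad(k\in I),$$
where $R_k$ is the reduced resolvent at $\lambda_k$. The kernel $X_k$ is smooth on $M_y$ and satisfies
\begin{equation}\label{kernel}
(\Delta-\lambda_k)X_k=\ell_k-\ell_k(u_k)u_k,\qquad\int X_ku_k=0.
\end{equation}
Substituting $\psi=X_k$ in \eqref{var} and summing, we get
\begin{equation}\label{repr}
\sum_{k\in I}\ell_k(\dot u_k)=\int\langle h,\T\rangle,\qquad \T=\sum_{k\in I}\Big(T(u_k,X_k)-\frac14\ell_k(u_k)u_k^2\,g\Big).
\end{equation}
The rest of the section is devoted to the following statement, which needs no genericity assumption.

\begin{prop}\label{key}
If $a\neq0$, then $\tr\T$ does not vanish identically on $M_y$.
\end{prop}

Choose $j$ such that the $a_{kj}$ are not all zero, and abbreviate $p=p_j$, $\delta=\delta_j$, and $a_k=a_{kj}$. By \eqref{trace}, $-2\tr\T$ differs by a smooth function from
$$F=\sum_{k\in I}\Big((n-2)\langle du_k,dX_k\rangle-n\lambda_ku_kX_k\Big).$$

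\subsection{Leading parts}
We work in normal coordinates $x$ centered at $p$. Say that a distribution $U$ has order $\mu$ and leading part $\sigma$ if, for a cutoff $\chi$ equal to $1$ near $0$ and with small support, the Fourier transform of $\chi U$ is a classical symbol of order $\mu$ whose homogeneous term of degree $\mu$ is $\sigma$. We allow $\sigma=0$. Adding a smooth function to $U$ changes nothing. We recall two rules from the calculus of conormal distributions \cite[Sections 18.1--18.2]{Ho}.
\begin{itemize}
\item If $B$ is a classical pseudodifferential operator of order $\mu'$ with principal symbol $\beta(x,\xi)$, then $BU$ has order $\mu+\mu'$ and leading part $\beta(0,\xi)\sigma(\xi)$.
\item If $\psi=P+O(|x|^{m+1})$ is smooth, with $P$ a homogeneous polynomial of degree $m\geq0$, possibly zero, then $\psi U$ has order $\mu-m$ and leading part
\begin{equation}\label{mult}
P(i\partial_\xi)\sigma(\xi)=P(-i\partial_\eta)\big|_{\eta=0}\,\sigma(\xi-\eta).
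\end{equation}
\end{itemize}
The second rule follows from the first on writing $\psi=\sum_{|\alpha|=m}x^\alpha\psi_\alpha$. We also use the Leibniz formula
\begin{equation}\label{leib}
(\partial_bP)(\partial_\eta)\big|_{\eta=0}\,G(\eta)=P(\partial_\eta)\big|_{\eta=0}\,\big(\eta_bG(\eta)\big).
\end{equation}

The Fourier transform of a distribution supported at $p$ is a polynomial. To prove Proposition \ref{key}, it is therefore enough to show that $F$ has a leading part that is not a polynomial.

\subsection{The leading part of $F$}
Let $Q$ be a parametrix for $\Delta$, and put $E_l=Q^{l+1}\delta$ for $l\geq0$. Then $E_l$ has order $s-2l-2$ and leading part $(-iv\cdot\xi)^s|\xi|^{-2l-2}$, where the first factor is $1$ if $s=0$. Modulo smooth functions,
$$(\Delta-\lambda_k)\sum_{l<L}\lambda_k^lE_l=\delta-\lambda_k^LE_{L-1}.$$
Comparing with \eqref{kernel} and applying a parametrix for $\Delta-\lambda_k$, we see that $X_k-a_k\sum_{l<L}\lambda_k^lE_l$ has order $s-2L-2$ at $p$. Now introduce
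$$w=\sum_{k\in I}a_ku_k,\qquad\text{so that}\qquad\Delta^lw=\sum_{k\in I}a_k\lambda_k^lu_k.$$
Up to an error of order $s-2L-1$, where $L$ is as large as we please,
\begin{equation}\label{expand}
F=\sum_{l<L}\Big((n-2)\langle d\Delta^lw,dE_l\rangle-n(\Delta^{l+1}w)E_l\Big).
\end{equation}

\begin{lem}\label{finite}
Neither $\Delta w$ nor $w-w(p)$ vanishes to infinite order at $p$.
\end{lem}
\begin{proof}
It suffices to treat $\Delta w$. Pick $k$ with $a_k\neq0$. The eigenvalues indexed by $I$ are distinct and positive, so $\prod_{k'\in I\setminus\{k\}}(\Delta-\lambda_{k'})\Delta w$ is a non-zero multiple of $u_k$. By Aronszajn's theorem \cite{Ar}, a non-zero eigenfunction on a connected manifold cannot vanish to infinite order at a point.
\end{proof}

Suppose first that $n\geq3$. Write $w-w(p)=P+O(|x|^{m+1})$, with $P\neq0$ homogeneous of degree $m\geq1$. Let $\nabla^2=\sum\partial_b^2$. When $m-2l-1\geq0$, the form $d\Delta^lw$ vanishes to order at least $m-2l-1$, and its Taylor term of that degree is $d(-\nabla^2)^lP$. The corresponding term of \eqref{expand} then has order $s-m$. When $m-2l-1<0$, that term has order $s-2l-1<s-m$. The terms $(\Delta^{l+1}w)E_l$ behave in the same way. Hence $F$ has order $s-m$.

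By \eqref{leib}, a derivative $\partial_b$ falling on $P$ inserts the factor $i\eta_b$ in \eqref{mult}. The leading part of $F$ is therefore $(-i)^{m+s}$ times
$$P(\partial_\eta)\big|_{\eta=0}\Big[\big(v\cdot(\xi-\eta)\big)^s\big(-(n-2)\,\eta\cdot(\xi-\eta)-n|\eta|^2\big)\sum_{l\geq0}\frac{|\eta|^{2l}}{|\xi-\eta|^{2l+2}}\Big].$$
Only finitely many $l$ contribute. For small $\eta$ the series has sum $(|\xi|^2-2\xi\cdot\eta)^{-1}$. Thus the leading part is a non-zero constant times
\begin{equation}\label{K3}
\K_s[P](\xi)=P(\partial_\eta)\big|_{\eta=0}\Big[\big(v\cdot(\xi-\eta)\big)^s\,\frac{2|\eta|^2+(n-2)\,\xi\cdot\eta}{|\xi|^2-2\xi\cdot\eta}\Big]\qquad(n\geq3).
\end{equation}

If $n=2$, the first term in \eqref{expand} is absent. In this case we write instead $\Delta w=P+O(|x|^{m+1})$, with $P\neq0$ homogeneous of degree $m\geq0$. The same computation shows that $F$ has order $s-m-2$, with leading part a non-zero constant times
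\begin{equation}\label{K2}
\K_s[P](\xi)=P(\partial_\eta)\big|_{\eta=0}\Big[\frac{\big(v\cdot(\xi-\eta)\big)^s}{|\xi|^2-2\xi\cdot\eta}\Big]\qquad(n=2).
\end{equation}

\subsection{The pole on the null cone}
The next lemma completes the proof of Proposition \ref{key}.

\begin{lem}
Let $P\neq0$ be a real homogeneous polynomial of degree $m$, with $m\geq1$ if $n\geq3$. Then $\K_0[P]$ and $\K_1[P]$ are not polynomials.
\end{lem}
\begin{proof}
Expand the denominators in powers of $\xi\cdot\eta$, and use \eqref{leib} together with $P(\partial_\eta)(\xi\cdot\eta)^m=m!\,P(\xi)$. This gives
$$\K_0[P]=\begin{cases}2^{m-1}|\xi|^{-2m}\Big((m-2)!\,|\xi|^2\nabla^2P+(n-2)\,m!\,P\Big)&\text{if }n\geq3,\\[4pt] 2^m\,m!\,|\xi|^{-2m-2}P&\text{if }n=2.\end{cases}$$
The term with $\nabla^2P$ is omitted when $m=1$. For $n\geq3$, $\K_0$ annihilates constants.

Since $n\geq2$, the quadratic form $|\xi|^2$ is a prime element of $\R[\xi]$. Write $P=|\xi|^{2e}P'$ with $P'$ not divisible by it, so that $0\leq 2e\leq m$. Euler's identity yields
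$$|\xi|^2\nabla^2P=2e(2m-2e+n-2)P+|\xi|^{2e+2}\nabla^2P'.$$
Set $d=m-e$ if $n\geq3$ and $d=m-e+1$ if $n=2$. Then $d\geq1$, and $|\xi|^{2d}\K_0[P]$ is a polynomial with
\begin{equation}\label{residue}
|\xi|^{2d}\,\K_0[P]\equiv c(m,e)P'\pmod{|\xi|^2},
\end{equation}
where
$$c(m,e)=\begin{cases}2^{m-1}\Big(2e(2m-2e+n-2)(m-2)!+(n-2)\,m!\Big)&\text{if }n\geq3,\\[2pt] 2^m\,m!&\text{if }n=2.\end{cases}$$
Here the first summand is read as zero when $e=0$. As $c(m,e)>0$, the right side of \eqref{residue} is not divisible by $|\xi|^2$. So $\K_0[P]$ is not a polynomial.

Next, \eqref{leib} gives
$$\K_1[P]=(v\cdot\xi)\K_0[P]-\K_0[\partial_vP].$$
If $e=0$, then $|\xi|^{2d-2}\K_0[\partial_vP]$ is a polynomial. If $e\geq1$, then
$$\partial_vP=|\xi|^{2e-2}\big(2e(v\cdot\xi)P'+|\xi|^2\partial_vP'\big),$$
and \eqref{residue} applies to $\partial_vP$ with $(m-1,e-1)$ in place of $(m,e)$ and the same $d$. In either case,
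$$|\xi|^{2d}\,\K_1[P]\equiv\big(c(m,e)-2e\,c(m-1,e-1)\big)(v\cdot\xi)P'\pmod{|\xi|^2},$$
with the subtracted term absent for $e=0$. For $e\geq1$, the coefficient equals $2^m(m-1)!\,(m-e)>0$ when $n=2$. When $n\geq3$, we have
$$2e\,c(m-1,e-1)=2^{m-1}\Big(2e(2m-2e+n-2)(e-1)(m-3)!+(n-2)\,e\,(m-1)!\Big),$$
where the first summand is zero if $e=1$. This is less than $c(m,e)$, because $e-1\leq m-2$ and $e<m$. The coefficient is thus always positive. Since $|\xi|^2$ does not divide $(v\cdot\xi)P'$, the function $\K_1[P]$ is not a polynomial.
\end{proof}

\section{Immersions and embeddings}

\subsection{The evaluation map}
Let $\U\subset\M_I$ be an open set on which the eigenfunctions have been chosen as in Section 2.1. Let $Y$ be one of the manifolds of markings, $M^{(r)}$ or $TM\setminus0$. Define
$$\Theta:\U\times Y\to\R^{Nr},\qquad\Theta(b,y)=\big(\delta_j(u_k)\big)_{k\in I,\,1\leq j\leq r},$$
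where the $u_k$ belong to $b$ and the $\delta_j$ to $y$. For fixed $b$, these are the two maps in Theorem B. We postpone the proof of the following lemma to Section 5.

\begin{lem}\label{trans}
For a dense set of $b\in\U$, the partial derivative $\partial_b\Theta(b,y):E\to\R^{Nr}$ is surjective for every $y\in Y$. In cases {\rm(i)} and {\rm(ii)}, this holds for all $b\in\U$.
\end{lem}

\subsection{Proofs of Theorems A and B}
\begin{proof}[Proof of Theorem B]
By Lemma \ref{trans} and Proposition \ref{param}, both conclusions hold outside a meagre subset of $\U$, for each of the finitely many choices of signs of the $u_k$. Countably many sets $\U$ cover $\M_I$, whose complement is nowhere dense by Lemma \ref{simple}.
\end{proof}

\begin{proof}[Proof of Theorem A]
There are countably many finite sets $I$, so it is enough to treat one of them. Simplicity is Lemma \ref{simple}. By Theorem B(2), the zero set of $d\Phi_I$ in $TM\setminus0$ is generically a submanifold of codimension $N$. It is a union of rays, so if it is non-empty then $2n-N\geq1$. Hence $\Phi_I$ is an immersion when $N\geq2n$.

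Now apply Theorem B(1) with $r=2$ and $W$ the diagonal. The pairs $(p,q)\in M^{(2)}$ with $\Phi_I(p)=\Phi_I(q)$ generically form a submanifold of codimension $N$, which is empty when $N\geq2n+1$. An injective immersion of a closed manifold is an embedding. Finally, embeddings are open in the $C^1$ topology, and this gives the last assertion.
\end{proof}

\begin{proof}[Proof of Corollary D]
For (1), use Theorem B(1) with $r=1$ and $W=\{0\}$, for every $I$. For (2), use it with $r=2$, every $I$ of size $2n+1$, and each of the subspaces $W=\{(z,z'):z'_k=\epsilon_kz_k\text{ for all }k\}$, where $\epsilon_k=\pm1$. These have codimension $2n+1>\dim M^{(2)}$.
\end{proof}

\section{The proof of transversality}
By \eqref{repr}, for $a\in\R^{Nr}$ and any variation we have
\begin{equation}\label{dual}
a\cdot\dot\Theta=\int\langle h,\T\rangle.
\end{equation}
So $\partial_b\Theta$ is surjective provided that, for each unit vector $a$, some variation makes the right side non-zero.

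\subsection{Conformal variations}
In cases (i) and (ii), Proposition \ref{key} supplies $\varphi\in C_c^\infty(M_y)$ with $\int\varphi\tr\T\neq0$. Taking $h=2\varphi g$ proves Lemma \ref{trans} in these cases.

\subsection{Induced metrics}
From now on we are in case (iii). We first estimate how $\T$ responds to a change of metric, with $y$ and $a$ held fixed.

\begin{lem}\label{Tdot}
Let $K\subset M_y$ be compact. For variations supported in $K$, we have $\sup_K|\dot\T|\lesssim\|h\|_{C^1}$.
\end{lem}
\begin{proof}
In view of \eqref{est}, we only have to bound $\dot X_k$ and $d\dot X_k$ on $K$. We drop the index $k$. The measure does not change near the marked points, so differentiating \eqref{kernel} gives
$$\dot X=\dot\lambda\,RX-R(\dot\Delta X)-\ell(u)R\dot u-\Big(\int X\dot u+\frac12\int Xu\tr h\Big)u.$$
The distribution $RX$ is independent of the variation and smooth near $K$. The coefficients of $\dot\Delta$ are supported in $K$, where $X$ is smooth, so $\|\dot\Delta X\|_{L^\infty}\lesssim\|h\|_{C^1}$. Also $\int X\dot u=\ell(R\dot u)$, and $\ell$ is bounded on $C^1$. The lemma now follows from \eqref{est} and the boundedness of $R:L^\infty\to C^1$.
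\end{proof}

Let $Z$ be the product of $Y$ with the unit sphere of $\R^{Nr}$. For $f\in\U$ and $z=(y,a)\in Z$, consider the normal field
$$H_{f,z}=\langle\T,\II\rangle\quad\text{on }M_y.$$
Suppose that $H_{f,z}\not\equiv0$. Take $V=\chi H_{f,z}$, where $\chi\in C_c^\infty(M_y)$ is non-negative and positive at some point at which $H_{f,z}\neq0$. Then \eqref{normal} and \eqref{dual} give
$$a\cdot\dot\Theta=-2\int\chi|H_{f,z}|^2\neq0.$$
Since $Z$ is a countable union of compact sets, Lemma \ref{trans} follows from Baire's theorem and the lemma below.

\begin{lem}
If $C\subset Z$ is compact, the set of $f\in\U$ such that $H_{f,z}\not\equiv0$ for all $z\in C$ is open and dense.
\end{lem}
\begin{proof}
The condition $H_{f,z}\not\equiv0$ is open in $(f,z)$, so the set is open by compactness of $C$.

For density, fix $f_0\in\U$ and put $q=\dim Z+1$. Let $z_0=(y_0,a_0)\in C$. By Proposition \ref{key}, the tensor $\T$ of $(f_0,z_0)$ is non-zero on a non-empty open subset of $M_{y_0}$. Choose distinct points $x_1,\dots,x_q$ in this subset and unit normals $\nu_1,\dots,\nu_q\in\R^D$ to $f_0$ at these points. For $z$ near $z_0$, define
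$$\Xi(f,z)=\big(\nu_1\cdot H_{f,z}(x_1),\dots,\nu_q\cdot H_{f,z}(x_q)\big)\in\R^q.$$
Differentiate at $(f_0,z_0)$ along the variation of Lemma \ref{bump} with $x=x_j$, $\nu=\nu_j$, and $A=\T(x_j)$. For small $\epsilon$, the metric and $\II$ do not change near the other $x_l$. By Lemma \ref{Tdot}, the $j$th component of $\dot\Xi$ is $|\T(x_j)|^2+O(\epsilon)$, and the other components are $O(\epsilon)$. Hence, for small $\epsilon$, these $q$ variations are sent to a basis of $\R^q$. The same is true at $(f_0,z)$ for all $z$ in a compact neighbourhood of $z_0$.

Cover $C$ by the interiors $Z_\alpha$ of finitely many such neighbourhoods, with maps $\Xi_\alpha$, and let $E'\subset E$ be the span of all the variations used. If $B\subset E'$ is a small ball about $0$, then each map $(V,z)\mapsto\Xi_\alpha(f_0+V,z)$ is a submersion on $B\times Z_\alpha$. Its zero set has dimension $\dim B-1$, and so projects to a null set in $B$. For $V$ outside these finitely many null sets, $H_{f_0+V,z}\not\equiv0$ for every $z\in C$.
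\end{proof}

\section{Stable double points and cross-caps}
We prove Theorem C. Throughout the section, $N$ is $2n$ or $2n-1$.

\subsection{A thin sphere}
Give $S^n$ a smooth metric of revolution $g=dt^2+\varrho(t)^2d\theta^2$, $\theta\in S^{n-1}$, such that $\varrho\leq\varrho_0$ everywhere and $\varrho=\varrho_0$ on an open interval $J$ of length $1$. Test functions of $t$ supported in $J$ show that the lowest $N+2$ eigenvalues on rotation invariant functions are at most $\pi^2(N+2)^2$. These eigenvalues are simple among invariant functions, since the Wronskian $\varrho^{n-1}(u\tilde u'-u'\tilde u)$ of two eigenfunctions with the same eigenvalue is constant and vanishes at the poles. On the orthogonal complement of the invariant functions, $\Delta\geq(n-1)/\varrho_0^2$. We choose $\varrho_0$ so that
$$(n-1)/\varrho_0^2>\pi^2(N+2)^2.$$
Then $\lambda_1,\dots,\lambda_N$ are simple, and $\Phi_N(t,\theta)=\gamma(t)$ depends only on $t$. After a translation of $t$, we may assume that $0\in J$ and $\gamma'(0)\neq0$.

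Let $S$ be a non-zero spherical harmonic on $S^{n-1}$ of positive degree, and let $\psi\in C_c^\infty(J)$. The Laplacian of $e^{2\varphi}g$ is $e^{-2\varphi}(\Delta-(n-2)\langle d\varphi,d\,\cdot\,\rangle)$. Along the conformal variation $\varphi=\psi(t)S(\theta)$, formula \eqref{var} gives $\dot\lambda_k=0$ and $\int u_k\dot u_k=0$, because $S$ has mean zero. Therefore
\begin{equation}\label{ode}
(\Delta-\lambda_k)\dot u_k=\big(2\lambda_k\psi u_k+(n-2)\psi'u_k'\big)S,\qquad\dot u_k=c_k(t)S(\theta).
\end{equation}

\begin{lem}\label{jets}
The map $\psi\mapsto(c_k(0),c_k'(0))_{k=1}^N$ is onto $\R^{2N}$.
\end{lem}
\begin{proof}
Suppose that $\sum_k(\alpha_kc_k(0)+\beta_kc_k'(0))=0$ for all $\psi$. The operator $\Delta-\lambda_k$ is invertible on distributions of the form $c(t)S(\theta)$. Over $J$ it acts as $-\partial_t^2+\omega_k^2$, with $\omega_k>0$ by the choice of $\varrho_0$. Let $z_k(t)S$ be the preimage of $(\alpha_k\delta_0-\beta_k\delta_0')S$, where $\delta_0$ is the Dirac mass in $t$. On $J$, the function $z_k$ is piecewise smooth. Pairing \eqref{ode} with $z_kS$, summing over $k$, and using $u_k''=-\lambda_ku_k$, we obtain
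$$\sum_{k=1}^N\big(n\lambda_ku_kz_k-(n-2)u_k'z_k'\big)=0\quad\text{on }J\setminus\{0\}.$$
On $J$, $u_k$ is a combination of $e^{\pm i\sqrt{\lambda_k}t}$ with both coefficients non-zero. On either side of $0$, $z_k$ is a combination of $e^{\pm\omega_kt}$. The $4N$ exponents $\pm i\sqrt{\lambda_k}\pm\omega_k$ are distinct, and the factors $n\lambda_k\pm(n-2)i\sqrt{\lambda_k}\,\omega_k$ do not vanish. Hence $z_k=0$ on both sides of $0$, which forces $\alpha_k=\beta_k=0$.
\end{proof}

\subsection{The local models}
Choose coordinates on $\R^N$ near $\gamma(0)$ in which $\gamma(t)=(t,0)\in\R\times\R^{N-1}$. Let $\varphi=\sum_S\psi_S(t)S(\theta)$ be a finite sum of variations as above, and consider the metrics $e^{2\epsilon\varphi}g$. Express their eigenmaps in the chosen coordinates, and divide the last $N-1$ coordinates by $\epsilon$. As $\epsilon\to0$, the resulting maps converge smoothly near $\{0\}\times S^{n-1}$ to
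$$\Psi(t,\theta)=\Big(t,\ \sum_SB(t)c^S(t)\,S(\theta)\Big).$$
Here $c^S=(c_1,\dots,c_N)$ is given by \eqref{ode}, and $B(t):\R^N\to\R^{N-1}$ is the differential of the last $N-1$ coordinates at $\gamma(t)$. Since $B(0)$ is surjective, Lemma \ref{jets} lets us prescribe the $1$-jet of each $Bc^S$ at $t=0$.

Write $\theta=(\theta_0,\dots,\theta_{n-1})$. The functions $\theta_j$, and $\theta_j\theta_l$ for $j\neq l$, are spherical harmonics. We use them to realize versions of Whitney's models \cite{Wh}.

If $N=2n$, put $\theta'=(\theta_1,\dots,\theta_{n-1})$ and arrange that
$$\Psi=(t,\ \theta',\ \theta_0\theta',\ t\theta_0)+O(t^2).$$
The two points with $t=0$ and $\theta_0=\pm1$ have the same image. In the local coordinates $(t,\theta')$, the differentials there are $(t,\theta')\mapsto(t,\theta',\pm\theta',\pm t)$, and their images are complementary. So the map $(p,q)\mapsto\Psi(p)-\Psi(q)$ has a non-degenerate zero with $p\neq q$.

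If $N=2n-1$, put $\theta''=(\theta_2,\dots,\theta_{n-1})$, which is empty for $n=2$, and arrange that
$$\Psi=(t,\ \theta'',\ \theta_1\theta'',\ \theta_0,\ t\theta_1)+O(t^2).$$
Use the coordinates $(t,\theta_1,\theta'')$ near the point with $t=0$ and $\theta_0=1$. For $(\tau,\zeta)\in\R\times\R^{n-2}$,
$$d\Psi_{(t,\theta_1,\theta'')}\big(\partial_{\theta_1}+\tau\partial_t+\zeta\cdot\partial_{\theta''}\big)=(\tau,\ \zeta,\ \theta'',\ -\theta_1,\ t)+\text{terms of order at least two}.$$
As a function of the $2n-1$ variables $(t,\theta_1,\theta'',\tau,\zeta)$, this has a non-degenerate zero at the origin.

Non-degenerate zeros survive $C^1$-small perturbations. Fixing a small $\epsilon>0$, we have proved the following.

\begin{lem}\label{model}
There are a metric $g_*$ on $S^n$, conformal to $g$, and a compact set $K$ avoiding the poles, such that $\lambda_1(g_*),\dots,\lambda_N(g_*)$ are simple and the following holds. Every map sufficiently $C^2$-close on $K$ to the eigenmap $\Phi_N$ of $g_*$ fails to be injective if $N=2n$, and fails to be an immersion if $N=2n-1$.
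\end{lem}

\subsection{Proof of Theorem C}
We insert $g_*$ into $M$ as a bubble. Constructions of this kind are well known (see \cite{CE,Ta}). We include the argument because we need convergence of the eigenfunctions.

A metric of revolution on $S^n$ is conformal to a round metric. So, on the complement of one pole, $g_*=\rho(y)^2|dy|^2$ with $y\in\R^n$ and $\rho$ comparable to $(1+|y|^2)^{-1}$. Take a metric $g_0$ in the given conformal class on $M$, scaled so that normal coordinates $x$ about some point are defined for $|x|<3$. Let $0\leq\chi\leq1$ be a cutoff equal to $1$ for $|x|\leq1$ and supported in $|x|<2$. For large integers $L$, set
$$g_L=\big(\chi\,2^L\rho(2^Lx)+(1-\chi)2^{-L}\big)^2g_0.$$
In the coordinate $y=2^Lx$, we have $g_L\to g_*$ smoothly on compact subsets of $\R^n$.

\begin{lem}\label{bubble}
For every $k$, $\lambda_k(g_L)\to\lambda_k(g_*)$. If $\lambda_k(g_*)$ is simple, then, up to sign, the $k$th eigenfunctions converge smoothly on compact subsets of $\R^n$.
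\end{lem}
\begin{proof}
Since $n\geq2$, the space $C_c^\infty(\R^n)$ is dense in $H^1(S^n)$. The min-max principle gives $\limsup\lambda_k(g_L)\leq\lambda_k(g_*)$.

We check that no $L^2$ mass escapes. Let $A_j=\{2^j\leq|y|<2^{j+1}\}$ for $0\leq j<L$, and let $A_L=M\setminus\{|x|<1\}$. With the metric $4^jg_L$, the set $A_j\cup A_{j+1}$ is uniformly bi-Lipschitz to a fixed annulus or, for $j=L-1$, to the complement of a fixed ball in $M$. Both models are connected. Let $u$ have norm at most $1$ in $H^1(M,g_L)$, and let $m_j$ be its mean over $A_j$. The Poincar\'e inequality gives
$$|m_{j+1}-m_j|\lesssim2^{j(n-2)/2},\qquad\int_{A_j}(u-m_j)^2\lesssim4^{-j}.$$
As $|m_0|\lesssim1$ and the volume of $A_j$ is comparable to $2^{-jn}$, it follows that
$$\int_{A_j}u^2\lesssim(1+j)^2\,4^{-j},$$
uniformly in $L$. The right side is summable in $j$.

By elliptic estimates, any subsequence has a further subsequence along which the eigenvalues $\lambda_0,\dots,\lambda_k$ of $g_L$ converge and the eigenfunctions $u_0,\dots,u_k$ converge smoothly on compact subsets of $\R^n$. By the last estimate, the limits are orthonormal for $g_*$. They have finite $H^1$ norm and solve the eigenvalue equation off a point, which has zero capacity, so they are eigenfunctions on $S^n$. Hence $\liminf\lambda_k(g_L)\geq\lambda_k(g_*)$. When $\lambda_k(g_*)$ is simple, the limit of $u_k$ is determined up to sign.
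\end{proof}

\begin{proof}[Proof of Theorem C]
By Lemma \ref{bubble}, for large $L$ the eigenvalues $\lambda_1,\dots,\lambda_N$ of $g_L$ are simple, and, with suitable signs, its eigenmap $\Phi_N$ is $C^2$-close on $K$ to that of $g_*$. Both properties persist for all metrics near $g_L$. Lemma \ref{model} now gives the two open sets. The last assertion follows on intersecting the first of them with the open and dense subset of the conformal class provided by Theorem A.
\end{proof}

\appendix
\section{Parametric transversality}
Since our parameter spaces are Fr\'echet, we apply Sard's theorem on finite-dimensional slices. The argument is standard.

\begin{prop}\label{param}
Let $\U$ be an open subset of a Fr\'echet space $E$, let $Y$ be a second countable finite-dimensional manifold, and let $\Theta:\U\times Y\to\R^q$ be a map. Assume that
\begin{itemize}
\item $b\mapsto\Theta(b,\cdot)$ is continuous for the topology of $C^1$ convergence on compact sets,
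\item $\Theta$ is smooth on $(\U\cap A)\times Y$ for every finite-dimensional affine subspace $A\subset E$, and
\item for a dense set of $b\in\U$, $\partial_b\Theta(b,y)$ is surjective for all $y\in Y$.
\end{itemize}
Then, for every smooth submanifold $W\subset\R^q$, the map $\Theta(b,\cdot)$ is transverse to $W$ for a residual set of $b\in\U$.
\end{prop}
\begin{proof}
For compact sets $C\subset Y$ and $W'\subset W$, let $O(C,W')$ be the set of $b$ such that $\Theta(b,\cdot)$ is transverse to $W$ at every point of $C$ that it maps into $W'$. The first assumption shows that this set is open. Both $Y$ and $W$ are countable unions of compact sets, so it remains to prove that it is dense.

Let $b$ be as in the third assumption. By compactness, there is a finite-dimensional subspace $E'\subset E$ on which $\partial_b\Theta(b,y)$ is surjective for all $y\in C$. Then $(b',y)\mapsto\Theta(b+b',y)$ is a submersion on $B\times Y'$, for some ball $B\subset E'$ about $0$ and some open set $Y'\supset C$. The preimage of $W$ is a submanifold of $B\times Y'$. If $b'$ is a regular value of its projection to $B$, then $\Theta(b+b',\cdot)$ is transverse to $W$ on $Y'$. By Sard's theorem there are such $b'$ arbitrarily close to $0$. Thus $b$ lies in the closure of $O(C,W')$.
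\end{proof}

\end{document}
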